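\documentclass[11pt,a4paper]{article}
\usepackage{jheppub}

\newcommand{\p}[1]{(\ref{#1})}
\newcommand{\cN}{{\cal N}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\fr}{{\mathfrak r}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\im}{{\rm i}\,}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\title{Super-Schwarzian mechanics: all invariant actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We extend the construction of super-Schwarzians by nonlinear realizations to all simple $d=1$ superconformal algebras with $\cN\geq3$, and we classify their local invariant actions. Two constraints on the Cartan forms suffice. They leave a nontrivial off-shell Schwarzian for every algebra, including $G(3)$ and $F(4)$. Every action is a full superspace integral plus a unique combination of explicit terms made from products of Cartan forms. For $osp(\cN|2)$, $D(2,1;\alpha)$, $G(3)$ and $F(4)$ these terms are labelled by the cohomology of $so(\cN-2)$, and the known $D(2,1;\alpha)$ action is the first of them. For $\cN>4$ off-shell actions exist, but all have higher dimension than the bosonic Schwarzian.}

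\begin{document}
\maketitle
\flushbottom

\section{Introduction}

The low-energy limit of the Sachdev--Ye--Kitaev model and the boundary dynamics of Jackiw--Teitelboim gravity are governed by the same action \cite{MSY},
\be\label{bos}
I=-\frac12\int d\tau\,\{t,\tau\},\qquad
\{t,\tau\}=\frac{\dddot t}{\dot t}-\frac32\left(\frac{\ddot t}{\dot t}\right)^2 .
\ee
Its Lagrangian has dimension two and is invariant under M\"obius transformations of $t$. Supersymmetric Schwarzians with $\cN\leq4$ first appeared as anomalous terms in the transformations of supercurrents \cite{Schoutens}. Galajinsky later derived Schwarzians from nonlinear realizations \cite{AG1,AG2}.

Kozyrev and Krivonos \cite{KK1} reduced this construction to three conditions on the Cartan forms of a superconformal group,
\be\label{KK}
\omega_P=\triangle\tau,\qquad (\omega_Q)_i=d\theta_i,\qquad \omega_D=0,
\ee
where $\tau,\theta_i$ are inert boundary coordinates. They obtained a Schwarzian and one action for each $\cN\leq4$, and then did the same for $D(2,1;\alpha)$ \cite{KK2}. In \cite{KK3} they found the $osp(\cN|2)$ Schwarzian for any $\cN$. They also observed there that \p{KK} leaves no Schwarzian for $su(1,1|n>2)$ and $osp(4^*|4)$. The case of $F(4)$ remained open, and superfield actions were not expected to exist for $\cN>4$. Component Schwarzian theories are known for all superconformal algebras, but for $\cN>4$ their supercharges obey a nonlinear algebra instead of that of flat superspace \cite{HST}.

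Three questions arise.
\begin{itemize}
\item Which constraints leave a Schwarzian for every superconformal algebra?
\item What is the complete list of invariant actions, in particular for $\cN>4$?
\item Why is the $D(2,1;\alpha)$ action an integral over only three odd coordinates, and does it have analogues for larger $\cN$?
\end{itemize}
We answer all three. First, we drop the middle condition in \p{KK}. Second, we restrict the Maurer--Cartan equations to a null odd direction, which produces a short list of closed forms. Third, we prove that these forms account for all actions that are not full superspace integrals.

The strategy of the last step comes from Movshev and Schwarz \cite{MS}, who classified deformations of maximal super Yang--Mills theory by sheaf cohomology on the space of pure spinors (see also \cite{CLWY}). In one dimension that space is a quadric, and its relation to supermultiplets is studied in \cite{ENSW}. The cohomology of a single nilpotent supercharge is the functor of Duflo and Serganova \cite{DS}. What is new here is the computation of this cohomology for the nonlinear Schwarzian multiplets and the resulting classification.

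Section 2 gives the construction and states the results. Sections 3--5 discuss the individual algebras, and the Appendices contain the proofs.

\section{Three steps towards the actions}

\subsection{Step one: two constraints on the Cartan forms}

A simple $d=1$ superconformal algebra $\fg$ is spanned by $P,Q_i,D,S_i,K$ and an R-symmetry algebra $\fr$. The latter rotates the supercharges through a connected group $R\subset SO(\cN)$. For $\cN\geq3$ the list is
\be\label{table}
\begin{array}{l|c|c|c}
\fg & \cN & R & f(s)\\ \hline
osp(\cN|2) & \cN & SO(\cN) & 1\\
D(2,1;\alpha),\ \alpha\neq0,-1 & 4 & SO(4) & 1\\
G(3) & 7 & G_2 & 1\\
F(4) & 8 & Spin(7) & 1\\
su(1,1|n),\ n\geq3 & 2n & U(n) & (1+s^2)/(1+s^3)\\
osp(4^*|2n),\ n\geq2 & 4n & Sp(1)Sp(n) & 1/(1+s^3)\\
psu(1,1|2) & 4 & SU(2) & (1+s^2)/(1-s^2)^2
\end{array}
\ee
The last column will be needed in step two. We omit $\cN=1,2$, where the Schwarzian is an unconstrained superfield.

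In the conventions of \cite{KK1} the boundary superspace has
\be
\triangle\tau=d\tau+\im d\theta_i\,\theta_i,\qquad
D_i=\frac{\partial}{\partial\theta_i}-\im\theta_i\partial_\tau,\qquad
\{D_i,D_j\}=-2\im\delta_{ij}\partial_\tau .
\ee
Let $G$ be the supergroup of $\fg$. We take the element of $G/R$
\be
g=e^{\im tP}e^{\xi_iQ_i}e^{\psi_iS_i}e^{\im zK}e^{\im uD}
\ee
and put $\Omega=g^{-1}dg$. The three lowest Cartan forms do not involve the $\fr$-part of $\{Q_i,S_j\}$, so they are the same for all algebras:
\be
\omega_P=e^{-u}\triangle t,\quad
\omega_Q=e^{-u/2}(d\xi+\triangle t\,\psi),\quad
\omega_D=du-2z\triangle t-2\im d\xi_i\,\psi_i,
\ee
with $\triangle t=dt+\im d\xi_i\,\xi_i$. We impose only
\be\label{two}
\omega_P=\triangle\tau,\qquad\omega_D=0 .
\ee

The first condition reads
\be\label{contact}
D_it+\im D_i\xi_j\,\xi_j=0,\qquad e^u=\dot t+\im\dot\xi_j\xi_j .
\ee
Thus $\varphi:(\tau,\theta)\mapsto(t,\xi)$ is an arbitrary superconformal map. Differentiating \p{contact} gives $D_i\xi_k\,D_j\xi_k=\delta_{ij}e^u$ and $D_ie^u=-2\im D_i\xi_j\,\dot\xi_j$. The second condition is then of inverse Higgs type \cite{IH}, with solution $\psi=-e^{-u}\dot\xi$ and $z=\frac12e^{-u}\dot u$. No equation of motion arises. It follows that
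\be\label{Phi}
(\omega_Q)_j=\Phi_{ji}\,d\theta_i,\qquad \Phi_{ji}=e^{-u/2}D_i\xi_j ,
\ee
where $\Phi$ is orthogonal. We take $\det\Phi=1$.

Under $G$ the matrix $\Phi$ is multiplied from the left by a compensating element of $R$. Its class in
\be
Y=R\backslash SO(\cN)
\ee
is therefore invariant, and is a Schwarzian of dimension zero. If $\omega_R$ is the $\fr$-part of $\Omega$, the form
\be\label{S}
\Phi^{-1}d\Phi+\Phi^{-1}\omega_R\Phi=\triangle\tau\,{\cal J}+d\theta_k\,\cS_k
\ee
is invariant too. The Maurer--Cartan equation for $\omega_Q$ makes $\cS_{kij}=(\cS_k)_{ij}$ totally antisymmetric. When $R=SO(\cN)$, the matrix $\Phi$ can be absorbed into $g$ and \p{two} is equivalent to \p{KK}. For the other algebras, \p{KK} adds the requirement that the class of $\Phi$ be trivial.

We need a description of all local invariants. Let $\fk$ be the algebra of polynomial superconformal vector fields. Its elements are labelled by superfunctions, with $\tau^l\theta^k$ of weight $l+k/2-1$. The supercharges act on these functions as $\partial/\partial\theta_i+\im\theta_i\partial_\tau$, up to a factor. The algebra $\fg$ is a graded subalgebra containing everything of negative weight, and $\fk_0=\C D\oplus so(\cN)$. We write $\fk_+$ and $\fg_+$ for the parts of positive weight.

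Let $\varphi_\zeta$ be $\varphi$ composed with the supertranslation that takes the origin to the point $\zeta$. At the origin, $\varphi_\zeta$ and $g(\zeta)\Phi(\zeta)$ have the same value, scale factor and rotation. Hence, as formal series,
\be\label{fact}
\varphi_\zeta=g\,e^m\,\Phi,\qquad m\in\fk_+ .
\ee
The condition $\omega_D=0$ fixes $\psi$ and $z$, and so determines the components of $m$ along $\fg_+$ in terms of the others. The remaining components are arbitrary. The group $G$ acts transitively on $g$ and only rotates $\Phi$ and $m$ by $R$. The algebra of local invariants is therefore
\be\label{A}
\cA=\big\{R\mbox{-invariant polynomials in }\Phi\in SO(\cN)\mbox{ and }m\in\fk_+/\fg_+\big\}.
\ee
We use complex coefficients. A component of $m$ of weight $w$ has dimension $w$, and $D_i$ raises the dimension by $1/2$. Boundary rotations $SO(\cN)$ act on $\cA$ for every $\fg$. For $osp(\cN|2)$, $\cA$ consists of the polynomials in $\cS_{ijk}$ and its derivatives \cite{KK3}.

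\subsection{Step two: closed forms along a null direction}

Let $\lambda\neq0$ be a complex vector with $\lambda\cdot\lambda=0$. Then
\be
\delta=\lambda_iD_i,\qquad\delta^2=0 .
\ee
Denote by $\cH_j$ the space of traceless symmetric tensors of rank $j$. By a \emph{closed form of degree $p$} we mean an $SO(\cN)$-covariant traceless symmetric tensor $\Theta_{i_1\ldots i_p}\in\cA$ of dimension $p/2$ such that, for all null $\lambda$,
\be
\delta\Theta_\lambda=0,\qquad\Theta_\lambda=\lambda_{i_1}\cdots\lambda_{i_p}\Theta_{i_1\ldots i_p}.
\ee

Such forms come from \p{S}. The antisymmetric matrix $\cS_\lambda=\lambda_k\cS_k$ annihilates $\lambda$, so it acts on the $(\cN-2)$-dimensional space $\lambda^\perp/\lambda$. There it is an $so(\cN-2)$ connection along $\delta$, and we can build its Chern--Simons forms. The exterior algebra they generate has the Poincar\'e polynomial of $SO(\cN-2)$,
\be
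\Pi_\cN(s)=\prod_{k=1}^{\lfloor(\cN-3)/2\rfloor}(1+s^{4k-1})\times
\begin{cases}1,&\cN\mbox{ odd},\\ 1+s^{\cN-3},&\cN\mbox{ even}.\end{cases}
\ee

\medskip\noindent{\bf Proposition.} {\it For each null $\lambda\neq0$, the cohomology of $\delta$ on $\cA$ has a basis consisting of $1$ and of closed forms $\Theta^a_\lambda$ of degrees $p_a\geq1$. The number $b_p$ of basis elements of degree $p$ is given by
\be\label{bp}
\sum_{p\geq0}b_ps^p=\Pi_\cN(s)\,f(s),
\ee
with $f(s)$ as in \p{table}.}

\medskip
Appendices A and B prove this and construct the $\Theta^a$ from the Cartan forms. Note that $b_1=1$ for $\cN=4$, and $b_1=0$ otherwise.

\subsection{Step three: the actions}

An \emph{action} is an integral $\int d\tau\,L|_{\theta=0}$ with $L\in\cA$ and $D_iL\in\partial_\tau\cA$. It is invariant under $G$ and under all $\cN$ boundary supersymmetries. We identify Lagrangians that differ by a constant or by an element of $\partial_\tau\cA$.\footnote{Derivatives of non-invariant local functions give nothing new. If $\partial_\tau b$ is invariant, each generator of $\fg$ shifts $b$ by a constant. These constants vanish because $\fg=[\fg,\fg]$.} The dimension of an action is that of $L$.

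\medskip\noindent{\bf Theorem.} {\it For every algebra in \p{table}, the actions are exactly the finite sums
\begin{align}
I={}&\int d\tau\,d^\cN\theta\;V
+\sum_aC^a_{i_1\ldots i_{p_a-1}}\int d\tau\;\epsilon_{jk_2\ldots k_\cN}D_{k_2}\cdots D_{k_\cN}\Theta^a_{ji_1\ldots i_{p_a-1}}\nonumber\\
&+\sum_{a:\,p_a=1}C'^a\int d\tau\,D_j\Theta^a_j ,\label{main}
\end{align}
where $V\in\cA$, and $C^a\in\cH_{p_a-1}$ and $C'^a$ are constants. The action determines $C^a$ and $C'^a$ uniquely. It determines $V$ up to constants, terms $D_iV_i$ with $V_i\in\cA$, and linear combinations of components of the $\Theta^a$.}

\medskip
The proof is in Appendix C. The second term of \p{main} is an integral over $\cN-1$ odd coordinates and has dimension $(\cN+p_a-1)/2$. The third has dimension one and occurs only for $\cN=4$. Actions of half-integer dimension are Grassmann odd and need odd couplings.

Two consequences follow at once.
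\begin{itemize}
\item For $\cN\neq4$, every $SO(\cN)$-invariant action is a full superspace integral, since $\cH_{p-1}$ contains a singlet only for $p=1$.
\item For $\cN>4$, every action has dimension at least $\cN/2>2$. Hence none contains the term \p{bos}.
\end{itemize}

The actions can also be counted. Give an object of dimension $w$ the factor $s^{2w}$. Let ${\rm ch}\,\cA$ and $\chi_j$ be the characters of $\cA$ and $\cH_j$ at $x\in SO(\cN)$. The character of the space of actions is
\be\label{count}
s^\cN\left[\frac{(1-s^2)({\rm ch}\,\cA-1)}{\det(1+sx)}
+\sum_{p\geq1}b_p\sum_{j\geq p-1}(-1)^{j-p+1}s^j\chi_j\right]+b_1s^2 .
\ee

\section{$OSp(\cN|2)$ Schwarzian}

Here $Y$ is a point, and the Schwarzian is that of \cite{KK3},
\be
\cS_{ijk}\propto e^{-u}D_{[i}D_j\xi_n\,D_{k]}\xi_n .
\ee
The curvature of $\cS_\lambda$ is proportional to $\lambda\wedge\omega_S(\delta)$, which acts trivially on $\lambda^\perp/\lambda$. The Chern--Simons forms are therefore closed as they stand. They are
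\be
\tr\cS_\lambda^{\,4k-1},\qquad 1\leq k\leq\lfloor(\cN-3)/2\rfloor,
\ee
and, for even $\cN$, the form $e_\lambda$ of degree $\cN-3$ defined by
\be\label{euler}
\epsilon_{ijk_1\ldots k_{\cN-2}}\lambda_j\,(\cS_\lambda)_{k_1k_2}(\cS_\lambda^2)_{k_3k_4}\cdots(\cS_\lambda^2)_{k_{\cN-3}k_{\cN-2}}=\lambda_i\,e_\lambda .
\ee
The $\Theta^a_\lambda$ are the products of distinct forms from this list. In particular, $e_\lambda$ gives bosonic actions of dimension $\cN-2$ for every even $\cN$, with couplings in $\cH_{\cN-4}$.

For $\cN\neq4$ the actions of lowest dimension are
\be
\int d\tau\,d^\cN\theta\;\cS_{ijk}.
\ee
They have dimension $(\cN+1)/2$ and, by the Theorem, are linearly independent. For $\cN=3$ this is the action of \cite{KK1}, which is thus unique in dimension two.

The generators of $\cA$ have the character
\be
\frac{1}{1-s^2}\Big(s^4+s^3\chi_{\wedge^1}+s^2\chi_{\wedge^2}+\sum_{k=3}^{\cN}s^{k-2}\chi_{\wedge^k}\Big),
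\ee
where $\chi_{\wedge^k}$ is the character of $k$-forms. Odd powers of $s$ are fermions. For $\cN=5$ and $x=1$ this gives ${\rm ch}\,\cA=1+10s+60s^2+286s^3+\ldots$, and \p{count} becomes
\be
10s^6+24s^7+96s^8+\ldots\,.
\ee
Of the $24$ actions of dimension $7/2$, ten are full superspace integrals. The other fourteen come from $\tr\cS_\lambda^3$.

\section{$\cN{=}4$ Schwarzians}

For $D(2,1;\alpha)$ we have $\Pi_4=1+s$. The only closed form is \p{euler}, that is, $\sigma_i=\epsilon_{ijkl}\cS_{jkl}$. Besides full superspace integrals there are exactly two actions,
\be
\int d\tau\,\epsilon_{ijkl}D_jD_kD_l\,\sigma_i,\qquad\int d\tau\,D_i\sigma_i .
\ee
The series \p{count} at $x=1$ is $s^2+s^4+6s^6+8s^7+\ldots$. The action of dimension two is therefore unique, and so it is the one found in \cite{KK2}.

This explains the special role of $\cN=4$. An integral over $\cN-1$ odd coordinates with a scalar coupling requires a closed form of degree one. The algebra $so(\cN-2)$ supplies one only when it is $so(2)$.

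For $psu(1,1|2)$ the constraints \p{two} leave a dimension-zero Schwarzian in $Y=SO(3)$, and there are infinitely many closed forms. The multiplet of \cite{KK1} is obtained by making this Schwarzian trivial. Our Theorem concerns the larger multiplet, not this truncation.

\section{$G(3)$, $F(4)$ and the remaining Schwarzians}

For $G(3)$ and $F(4)$ the space $Y$ is $\mathbb{RP}^7$. Let $c_{abc}$ and $c_{abcd}$ be the invariant forms of $G_2$ and $Spin(7)$. The dimension-zero Schwarzians are
\be
\Psi_{ijk}=e^{-3u/2}c_{abc}\,D_i\xi_aD_j\xi_bD_k\xi_c,\qquad
\Psi_{ijkl}=e^{-2u}c_{abcd}\,D_i\xi_aD_j\xi_bD_k\xi_cD_l\xi_d .
\ee
The constraints \p{KK} would set $\Psi=c$. Santi and The \cite{ST} showed that $F(4)$ is the full symmetry algebra of this odd contact geometry with its four-form. So \p{KK} leaves no $F(4)$ Schwarzian, while \p{two} does.

By the Theorem, every nonconstant polynomial on $Y$ gives a nonzero action of dimension $\cN/2$, and no action has lower dimension. For example,
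\be
I_{F(4)}=\int d\tau\,d^8\theta\;c_{ijkl}\Psi_{ijkl}
\ee
has eight manifest off-shell supersymmetries and is invariant under $F(4)$ and boundary $Spin(7)$ rotations. The closed forms are counted by
\be
G(3):\ (1+s^3)(1+s^7),\qquad F(4):\ (1+s^3)(1+s^5)(1+s^7).
\ee

For $su(1,1|n\geq3)$ and $osp(4^*|2n\geq4)$ the lowest actions are again integrals of functions on $Y$. In both families one Chern--Simons form of degree three fails to be closed. For $su(1,1|n)$ there is also a closed form of degree two, the $u(1)$ curvature. These two facts give the factors $f(s)$ in \p{table}.

\section{Conclusion}

The construction of \cite{KK1} extends to every simple superconformal algebra with $\cN\geq3$, and its actions can be listed completely.
\begin{itemize}
\item The constraints $\omega_P=\triangle\tau$ and $\omega_D=0$ always leave an off-shell Schwarzian multiplet.
\item All actions are given by \p{main} and counted by \p{count}. Except for $psu(1,1|2)$, the full superspace integrals have finite codimension among them.
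\item Superfield actions exist for every $\cN$, but the bosonic action \p{bos} can be completed only for $\cN\leq4$.
\end{itemize}
The classification covers polynomial invariant Lagrangians of the Schwarzian multiplet alone. It does not cover additional matter multiplets or Lagrangians that are singular at $m=0$. We have not studied the dynamics of the new actions.

\appendix

\section{Maurer--Cartan equations along a null direction}

Fix $\lambda$ and complexify all algebras. Brackets are graded, and numerical factors are absorbed into the components. Since $\omega_P(\delta)=0$,
\be
W=\Omega(\delta)=Q_\mu+\nu D+W_R+S_A+\kappa K,\qquad\mu=\Phi\lambda,
\ee
where $Q_\mu=\mu_iQ_i$, $S_A=A_iS_i$ and $W_R\in\fr$. The constraints give $\nu=0$, but it is convenient to keep $\nu$ for now. Put
\be
c=\nu D+\Phi^{-1}\delta\Phi+\Phi^{-1}W_R\Phi,\qquad F=\Phi^{-1}[Q_\mu,S_A]\Phi .
\ee
Let $\nabla=\delta+W_R$ be the $R$-covariant derivative. This definition of $c$ and the equation $\delta W+W^2=0$ give
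\begin{align}
&[c,Q_\lambda]=0,\qquad\nabla\Phi=\Phi\,(c-\nu D),\qquad\delta c+c^2=-F,\nonumber\\
&\nabla S_A=-[\nu D,S_A]-[\kappa K,Q_\mu],\qquad
\delta(\kappa K)=-[\nu D,\kappa K]-S_A^2 .\label{MC}
\end{align}
Thus $c$ lies in the stabilizer $\fs\subset\fk_0$ of $Q_\lambda$.

Now treat $\Phi\in SO(\cN)$, the odd variable $c\in\fs$ (which includes $\nu$), the even vector $A$ and the odd scalar $\kappa$ as independent. Their dimensions are $0,\frac12,1,\frac32$. Let $\cB$ be the algebra of $R$-invariant polynomials in them. On $\cB$ the operators $\nabla$ and $\delta$ agree, and \p{MC} defines a differential by the Jacobi identities of $\fg$. Substituting the actual Cartan forms gives a map $\cB\to\cA$ that commutes with $\delta$.

\medskip\noindent{\bf Lemma 1.} {\it The map $\cB\to\cA$ is an isomorphism on cohomology.}

\medskip\noindent{\it Proof.} Filter $\cA$ by the degree in $m$ and $\cB$ by the degree in $c,A,\kappa$. Both filtrations are finite in each dimension, so it suffices to compare the leading differentials. These annihilate $\Phi$ and act linearly on the other variables.

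Apply $\delta\varphi_\zeta=\varphi_\zeta Q_\lambda$ to \p{fact}. To first order in $m$,
\be\label{lin}
\big(\Phi c\Phi^{-1}+S_A+\kappa K\big)+\delta m=-[Q_\mu,m].
\ee
The expression in parentheses lies in $\fg+\fk_0$, while $m$ and $\delta m$ lie in a complement of it. Hence at a given $\Phi$ the linear variables of $\cA$ are coordinates on the complex
\be
E=\fk/(\fg+\fk_0),
\ee
with differential ${\rm ad}\,Q_\mu$ up to sign. By \p{MC}, those of $\cB$ are coordinates on the subcomplex
\be
E'=\big(\C K\to\fg_{1/2}\to\Phi\fs\Phi^{-1}\big)\subset\fg+\fk_0 .
\ee
The quotient $(\fg+\fk_0)/E'$ is exact. Indeed, ${\rm ad}\,Q_\mu$ maps $\fk_0$ onto $\mu^\perp\subset\fk_{-1/2}$, and it maps $\fk_{-1/2}$ onto $\C P$ with kernel $\mu^\perp$.

Equation \p{lin} says that the linearized map $E\to E'$ is, up to sign, the connecting map of
\be
0\to\fg+\fk_0\to\fk\to E\to0 .
\ee
The complex $\fk$ is exact, because $Q_\mu$ anticommutes with multiplication by $v\cdot\theta$ to a nonzero constant whenever $v\cdot\mu\neq0$. So $E\to E'$ is an isomorphism on cohomology at every complex point of $Y$.

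These are complexes of vector bundles on an affine variety, of finite rank in each dimension. The cone of the map is exact in every fibre, so it is split exact. The map is therefore a homotopy equivalence, and it remains one on symmetric powers. \hfill$\Box$

\section{Cohomology of the Maurer--Cartan equations}

We now compute the cohomology of $\cB$ and prove the Proposition.

\subsection{Chern--Simons forms}

Write $\fs=\C h\oplus\fl\oplus\fa$. Here $h$ is $D$ plus a rotation that rescales $\lambda$, $\fl=so(\cN-2)$, and $\fa=\C^{\cN-2}$ consists of the null rotations. Accordingly $c=\nu h+c_\fl+c_\fa$. The projection onto $\fl$ is the action on $\lambda^\perp/\lambda$, and $\delta c_\fl+c_\fl^2=-F_\fl$.

Let $P_r$ be the basic invariants of $\fl$, namely the traces of even powers and, for even $\cN$, the Pfaffian. Their Chern--Simons forms $x_r(c_\fl,F_\fl)$ satisfy
\be
\delta x_r=P_r(F_\fl).
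\ee
At $F_\fl=0$ they are the free odd generators of $H^*(\fl)$.

Let $\cC\subset\cB$ consist of the $R$-invariant polynomials in the null vector $\mu$ and in $\nu,A,\kappa$. It is closed under $\delta$. The function $P_r(F_\fl)$ depends only on $\mu\neq0$ and $A$. It extends polynomially to $\mu=0$, because the null cone is normal for $\cN\geq3$. So $P_r(F_\fl)\in\cC$, and we obtain a map of complexes
\be\label{model}
\cC\otimes\Lambda[x_r]\to\cB .
\ee

This map is an isomorphism on cohomology. To see it, note that on both sides $\{\delta,\partial/\partial\nu\}$ is the diagonalizable action of $h$, under which $\mu,A,\kappa$ have weights $-\frac12,\frac12,1$. Only weight zero carries cohomology, so we restrict to it.

Filter both sides by the dimension carried by $\nu,A,\kappa$. On the left the leading differential vanishes. On the right it is the Lie algebra differential of $\fl\oplus\fa$ with coefficients in $\C[SO(\cN)]$. By the theorems of Hochschild--Serre \cite{HS} and Bott \cite{Bott}, its cohomology is
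\be
H^*(\fl)\otimes H^*\big(\fa,\C[SO(\cN)]\big)^\fl=H^*(\fl)\otimes\bigoplus_{k\in\mathbb Z}H^*(\cQ,\cO(k)),
\ee
where $\cQ$ is the projective quadric of null vectors. The only nonzero groups are
\be\label{quadric}
H^0(\cQ,\cO(j))\cong\cH_j,\qquad H^{\cN-2}(\cQ,\cO(2-\cN-j))\cong\cH_j,\qquad j\geq0,
\ee
and the second family is Serre dual to the first.

The first family gives the polynomials in $\mu$, and hence exactly the left side of \p{model}. The second has positive weight $(\cN-2+j)/2$. Since $\nu,A,\kappa$ have non-negative weights, it does not occur in weight zero. This proves the claim.

\subsection{Invariants of the odd generators}

The relative Lie algebra complex $C^*(\fg,\fr)$ consists of the $R$-invariant polynomials in $\omega_P,\mu,\nu,A,\kappa$ with $\mu$ unrestricted. Up to a factor and a multiple of $\omega_P$, we have $\delta\omega_P=\mu\cdot\mu$. So $\cC$ is the quotient of $C^*(\fg,\fr)$ by the ideal generated by $\omega_P$ and $\delta\omega_P$. Each element of this ideal is uniquely $\omega_Pa+\delta(\omega_Pb)$ with $a,b$ independent of $\omega_P$. The ideal is therefore exact, and $H^*(\cC)=H^*(\fg,\fr)$.

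The latter is computed in the standard way (cf.\ \cite{Fuks}). Filter by the degree in $X=Q_\mu+S_A\in\fg_{\rm odd}$. The leading differential is that of $sl(2)$. It leaves the $SL(2)\times R$ invariants of $X$, multiplied by $1$ or by the Chern--Simons form of $sl(2)$. The differential of that form is the Casimir of the $sl(2)$ part of $X^2$, which is proportional to
\be
q=(\mu\cdot\mu)(A\cdot A)-(\mu\cdot A)^2 .
\ee
Multiplication by $q$ is injective, so
\be
T:=H^*(\cC)=\C[\fg_{\rm odd}]^{SL(2)\times R}/(q).
\ee

We find $T$ and the classes $[P_r]\in T$ from classical invariant theory \cite{Weyl}. Let $X^2_R$ be the $\fr$-part of $X^2$, acting on $\C^\cN$. For null $\mu$ it has eigenvalues proportional to $\pm\mu\cdot A$ on $\C\mu$ and $\C^\cN/\mu^\perp$, and its other eigenvalues are those of $F_\fl$. Since $\mu\cdot A\propto\delta\nu$, the class of $P_1=\tr F_\fl^2$ equals that of $\tr(X_R^2)^2$.

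\medskip\noindent{\it The first four rows of \p{table}.} The groups $SO(\cN)$, $G_2$ and $Spin(7)$ act transitively on orthonormal pairs. So the $R$-invariants of $\mu,A$ are generated by their scalar products, and $T=\C$. Each $P_r$ equals $\delta\eta_r$ for some $\eta_r\in\cC$. The cohomology is the exterior algebra on the $x_r-\eta_r$, which gives $f=1$. For $osp(\cN|2)$ one has $F_\fl=0$ and may take $\eta_r=0$.

\medskip\noindent{\it $su(1,1|n)$, $n\geq3$.} The $R$-invariants are generated by the entries of the $2\times2$ block $M$ of $X^2$, which are independent. The $SL(2)$ invariants of $M$ are generated by $y=\tr M$ and $q$. Hence $T=\C[y]$ with $\deg y=2$. At $M=1$ we have $q=0$. There $X^2_R$ has the eigenvalues $\pm1$, each $n-2$ times, and otherwise zeros. So $[P_1]$ is a nonzero multiple of $y^2$.

\medskip\noindent{\it $osp(4^*|2n)$, $n\geq2$.} The $Sp(n)$ invariants are generated by the independent entries of the block $M\in so(4)=sl(2)\oplus sl(2)$ of $X^2$. Its two Casimirs are $q$ and $q'$, so $T=\C[q']$ with $\deg q'=4$. Take $M$ in the R-symmetry $sl(2)$, with eigenvalues $\pm1$. Then $q=0$. The $sp(2n)$ block has the same nonzero eigenvalues as $M$, so those of $X_R^2$ are real and not all zero. Hence $[P_1]$ is a nonzero multiple of $q'$.

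\medskip
In these two families all $P_r$ have degree at least four, so $P_r=t_rP_1+\delta\eta_r$ with closed $t_r\in\cC$. For $r\neq1$ the forms $x_r-t_rx_1-\eta_r$ are closed. Multiplication by $[P_1]$ is injective on $T$. The cohomology is therefore $T/([P_1])$ tensored with the exterior algebra on these forms. This gives $f=(1+s^2)/(1+s^3)$ and $f=1/(1+s^3)$, respectively.

\medskip\noindent{\it $psu(1,1|2)$.} Here $SL(2)\times R$ acts on $X$ as $SO(4)$ acts on two vectors, so there are three independent quadratic invariants. The Poincar\'e series of $T$ is $(1-s^4)/(1-s^2)^3$. The eigenvalues of $X_R^2$ come in two equal pairs. The only $P_r$, the Pfaffian of $so(2)$, is thus proportional to $\mu\cdot A$ and is exact. So $f$ is the Poincar\'e series of $T$.

\medskip
Together with Lemma 1, this proves \p{bp}. It remains to check that the representatives are closed forms in the sense of Section 2.2. On the actual Cartan forms, $\mu,A,\kappa$ and $\cS_\lambda$ are linear in $\lambda$. The $x_r$ do not depend on the choice of an oriented orthonormal basis of $\lambda^\perp/\lambda$. Each representative is therefore a regular, $SO(\cN)$-covariant function of $\lambda\neq0$. If it has weight zero and dimension $p/2$, it is homogeneous of degree $p$ in $\lambda$. By \p{quadric} it has the form $\Theta_\lambda$. \hfill$\Box$

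\section{From closed forms to actions}

Let $U$ be the algebra generated by the $D_i$. Then $\Lambda=U/\partial_\tau U$ is an exterior algebra, with top element $D^\cN=D_1\cdots D_\cN$. For a $U$-module $M$ we write $\overline M=M/\partial_\tau M$. Put $\cA_+=\cA/\C$. The actions are the elements of $\overline{\cA_+}$ annihilated by all $D_i$, and the full superspace integrals form $D^\cN\overline{\cA_+}$.

The operator $\partial_\tau$ is injective on $\cA_+$. Indeed, ${\rm ad}\,P$ is surjective on $\fk/\fg$. Near any point of $Y$ the linearized invariants therefore form infinite towers of $\tau$-derivatives, and $\partial_\tau$ cannot annihilate the lowest nonconstant Taylor term of an invariant.

\subsection{The multiplet of a closed form}

The algebra $U$ is Koszul dual to $\C[\lambda]/(\lambda\cdot\lambda)$ \cite{MS,ENSW}. This means that the trivial module has the free resolution
\be\label{koszul}
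\cdots\to U\otimes\cH_2\to U\otimes\cH_1\to U\to\C\to0,\qquad
e_j(\lambda)\mapsto\delta\,e_{j-1}(\lambda),
\ee
where $e_j(\lambda)=\lambda_{i_1}\cdots\lambda_{i_j}e_{i_1\ldots i_j}$ collects the generators, of dimension $j/2$.

Let $B_p$ be the module generated by $e_p$ with the relation $\delta e_p(\lambda)=0$ for all null $\lambda$, so that $B_0=\C$. By \p{koszul} there are exact sequences
\be
0\to B_{p+1}\to U\otimes\cH_p\to B_p\to0 .
\ee
Free modules have no $\delta$-cohomology. By induction, the $\delta$-cohomology of $B_p$ is one-dimensional and lies in dimension $p/2$. It is spanned by $e_p(\lambda)$. The Proposition thus says that the map
\be\label{BA}
B=\bigoplus_aB_{p_a}\to\cA_+,\qquad e_{p_a}\mapsto\Theta^a,
\ee
is an isomorphism on $\delta$-cohomology.

Next we find the elements of $\overline B_p$ annihilated by all $D_i$. The sequence \p{koszul} is also a free resolution over $\C[\partial_\tau]$. Modulo $\partial_\tau$ it therefore stays exact at every term with $j\geq2$.

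For $p\geq2$ it follows that $\overline B_p$ embeds in $\Lambda\otimes\cH_{p-1}$. The image has no component of degree zero in the $D_i$, so $D^\cN\overline B_p=0$. The elements of $\Lambda\otimes\cH_{p-1}$ annihilated by all $D_i$ form $D^\cN\otimes\cH_{p-1}$. All of them lie in $\overline B_p$, because
\be\label{socle}
\epsilon_{jk_2\ldots k_\cN}D_{k_2}\cdots D_{k_\cN}\,e_{ji_1\ldots i_{p-1}}\ \mapsto\
\pm(\cN-1)!\,\frac{\dim\cH_p}{\dim\cH_{p-1}}\,D^\cN e_{i_1\ldots i_{p-1}} .
\ee
The ratio of dimensions is the partial trace of the projector onto $\cH_p$.

For $p=1$, the module $B_1$ is the ideal of $U$ generated by the $D_i$. A basis of $\overline B_1$ consists of $\partial_\tau$ and the nonempty ordered products of distinct $D_i$. Again $D^\cN\overline B_1=0$. The elements annihilated by all $D_i$ are spanned by $D^\cN$ and $\partial_\tau$. These are multiples of the left side of \p{socle} and of $D_je_j$.

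So the invariant elements of $\overline B$ give exactly the last two terms of \p{main}.

\subsection{All other multiplets are free}

The next statement is a version of the Bernstein--Gelfand--Gelfand correspondence \cite{BGG}.

\medskip\noindent{\bf Lemma 2.} {\it Let $Z$ be a $U$-module graded by non-negative dimensions, with a compatible action of $SO(\cN)$ that is a sum of finite-dimensional representations. If $\partial_\tau$ is injective on $Z$ and $\delta$ has no cohomology, then $Z$ is free.}

\medskip\noindent{\it Proof.} For each $w$ consider the complex of sheaves $Z_{w+k/2}\otimes\cO(k)$, $k\in\mathbb Z$, on $\cQ$, with differential $\lambda_iD_i$. Locally on $\cQ$, a regular family of complex rotations takes $\lambda$ to a fixed null vector. The complex is therefore exact, and its hypercohomology vanishes.

By \p{quadric}, the spectral sequence has two rows. By Serre duality and \p{koszul}, the upper row computes ${\rm Tor}_j^U(\C,Z)$ at $k=2-\cN-j$. The only further differential raises $k$ by $\cN-1$ and must be injective. For $j=1$ it lands in the cohomology of the lower row at $k=0$. This is the common kernel of the $D_i$, which vanishes because $\partial_\tau$ is injective.

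Thus ${\rm Tor}_1^U(\C,Z)=0$. A graded module bounded below with this property is free. \hfill$\Box$

\medskip
Let $M=U\otimes\cA_+$ be the free module on the vector space $\cA_+$. Define $Z$ by
\be
0\to Z\to B\oplus M\to\cA_+\to0 .
\ee
By \p{BA}, $Z$ has no $\delta$-cohomology. It is a submodule of a free module, so $\partial_\tau$ is injective on it. By Lemma 2, $Z$ is free. The sequence stays exact modulo $\partial_\tau$, since $\partial_\tau$ is injective on $\cA_+$.

We claim that $\overline Z\cap\overline B=0$. Otherwise this submodule of the free $\Lambda$-module $\overline Z$ would contain a nonzero element $D^\cN v$ with $v\in\overline Z$. Its $\overline M$-component vanishes by assumption. Its $\overline B$-component vanishes because $D^\cN\overline B=0$. This is a contradiction.

Hence $\overline B$ embeds in $\overline{\cA_+}$, and $\overline Z$ embeds in $\overline M$. The two quotients are isomorphic. Free modules over an exterior algebra are injective, so $\overline M/\overline Z$ is a direct summand of $\overline M$ and is free. We conclude that
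\be\label{split}
\overline{\cA_+}\cong\overline B\oplus(\mbox{a free $\Lambda$-module}).
\ee

In a free $\Lambda$-module, the elements annihilated by all $D_i$ are exactly the image of $D^\cN$. The kernel of $D^\cN$ is the sum of the images of the $D_i$. Combining this with the description of $\overline B$ proves the Theorem.

Finally, \p{koszul} gives
\be
{\rm ch}\,\overline B_p=\det(1+sx)\sum_{j\geq p}(-1)^{j-p}s^j\chi_j,
\ee
while ${\rm ch}\,\overline{\cA_+}=(1-s^2)({\rm ch}\,\cA-1)$. Subtracting ${\rm ch}\,\overline B$ and dividing by $\det(1+sx)$ counts the free generators in \p{split}. Each of them gives one action, with an extra factor $s^\cN$. The second term of \p{main} supplies the $j=p-1$ terms of \p{count}, and the third supplies $b_1s^2$.

\end{document}
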